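\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{The discriminants of Ulrich bundles on cubic fourfolds}
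\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, the discriminants of simple Ulrich bundles on smooth complex cubic fourfolds. From rank $4$ on, all the numerically possible values occur. A positive value $\delta$ is attained by stable bundles on a general cubic of the Hassett divisor $\cC_\delta$, except for rigid bundles of odd rank, which exist over $\cC_{\delta/4}$ instead. We also prove that the acyclic extension of every instanton bundle of rank $2$ deforms to an Ulrich bundle, and that this fails in rank $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^5$ be a smooth complex cubic fourfold with hyperplane class $h$. A non-zero coherent sheaf $U$ on $X$ is \emph{Ulrich} if
\[
H^*(U(-t))=0\qquad\text{for }1\le t\le 4.
\]
Such a sheaf is locally free, and it expresses a power of the equation of $X$ as the determinant of a matrix of linear forms, see \cite{Bea,CH}. Its two basic invariants are the rank $r$ and the \emph{discriminant}
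\[
\delta=3\,c_2(U)^2-(c_2(U)\cdot h^2)^2=3\,c_2(U)^2-\frac{r^2(3r-1)^2}{4}.
\]
If $h^2$ and $c_2(U)$ span a primitive sublattice of rank two in $H^4(X,\bZ)$, then $X$ lies in the Hassett divisor $\cC_\delta$.

The case $\delta=0$ was settled by Faenzi and Kim \cite{FK}, following work of Manivel \cite{Man} and Kim--Schreyer \cite{KS}. For $\delta>0$, the literature provides Ulrich bundles on a general cubic of $\cC_\delta$ when $(r,\delta)$ is $(2,14)$ \cite{Bea}, $(3,18)$ \cite{TY,CFG}, $(4,20)$ \cite{CFG} or $(4,8)$ (Truong--Yen and Kim, see the accounts in \cite{FK,CFG}). Pfaffian cubics also carry an Ulrich bundle of rank $5$ \cite{Man}.

Our starting point is the work of Casnati, Faenzi and Galluzzi \cite[Theorem 1.2]{CFG}. They show that simple Ulrich bundles with invariants $(r,\delta)$ form a moduli space which is either empty or smooth and symplectic of dimension
\[
m=2+\frac{2r^2-\delta}{3}.
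\]
This bounds $\delta$ in terms of $r$. They leave open, already for $r=4$, whether each allowed value is attained on a general cubic of $\cC_\delta$. Our main result answers this question in all ranks.

\begin{theorem}\label{main}
A simple Ulrich bundle of rank $r$ and discriminant $\delta$ exists on some smooth cubic fourfold if and only if $(r,\delta)$ is $(2,14)$ or $(3,18)$, or
\begin{equation}\label{range}
r\ge4,\qquad \delta\equiv 2r^2 \pmod 6,\qquad 0\le\delta\le 2r^2+6,\qquad \delta\ne2,6.
\end{equation}
Let $(r,\delta)$ be such a pair, with $\delta>0$.
\begin{enumerate}[label=\roman*)]
\item If $r$ is even or $\delta<2r^2+6$, then a general cubic of $\cC_\delta$ carries a stable Ulrich bundle with invariants $(r,\delta)$.
\item If $r$ is odd and $\delta=2r^2+6$, then a general cubic of $\cC_\delta$ carries no Ulrich bundle with invariants $(r,\delta)$, while a general cubic of $\cC_{\delta/4}$ carries a simple one.
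\end{enumerate}
\end{theorem}

\begin{corollary}\label{ranks}
Let $X$ be very general in a Hassett divisor $\cC_d$ and let $r\ge4$. If $3\mid r$, then $X$ carries an Ulrich bundle of rank $r$. If $3\nmid r$, it does so if and only if $d\equiv2\pmod6$ and
\[
d\le 2r^2+6\quad(r\text{ even}),\qquad d\le 2r^2\quad(r\text{ odd}).
\]
\end{corollary}

The other assertion of \cite[Theorem 1.2]{CFG} concerns an instanton bundle $\cE$ of charge $k$. If $\cE$ is \emph{unobstructed}, meaning that $\dim\Ext^2(\cE,\cE)=1$, then its \emph{acyclic extension}, the universal extension of $\cO_X(1)^{\oplus k}$ by $\cE$, deforms to an Ulrich bundle. We remove this hypothesis in rank two and show that it cannot be removed in general.

\begin{theorem}\label{instanton}
The acyclic extension of any rank-$2$ instanton bundle on any smooth cubic fourfold deforms to an Ulrich bundle. On the other hand, a very general cubic $X$ of $\cC_{56}$ carries an instanton bundle $\cE$ of rank $4$ and charge $1$ such that no Ulrich bundle on $X$ has the Chern character of $\cE\oplus\cO_X(1)$.
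\end{theorem}

In particular, every smooth Steiner-Pfaffian cubic fourfold of type $\Omega_{\bP^5}(1)^{\oplus2}$ carries an Ulrich bundle of rank $4$. This answers a question in \cite[Remark 4.5]{CFG}.

To prove Theorem \ref{main}, we use the period map to produce a few families of cubics with many Pfaffian representations. Their rank-$2$ Ulrich bundles behave numerically like the components of the reducible fibres of an elliptic K3 surface. By the theorems on sums of three and four squares, iterated extensions reach the required invariants. The resulting simple bundles then deform along a whole Hassett divisor. The exception in ii) is topological: a rigid stable Ulrich bundle of odd rank is orthogonal.

Building Ulrich bundles by extension and deformation goes back to \cite{CH}, see also \cite{TY}. The idea of deforming non-Ulrich sheaves inside the Kuznetsov component comes from \cite{FK,CFG}. Our extensions are modelled on Mukai's reflections and on their counterpart for quiver varieties.

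The paper is organised as follows. Section \ref{s:background} collects the results we use. In \S\ref{s:low} we construct Ulrich bundles of low rank with prescribed Chern classes, and in \S\ref{s:extensions} we combine them on special cubics. Theorem \ref{main} and Corollary \ref{ranks} are proved in \S\ref{s:hassett}, and Theorem \ref{instanton} in \S\ref{s:instantons}.

\section{Background}\label{s:background}

\subsection{Notation and conventions}

All cubic fourfolds are smooth and defined over $\bC$. We write $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$ and $\eta=h^2$. For $x,y\in A(X)$ we put
\[
r(x)=x\cdot\eta,\qquad \pa xy=r(x)r(y)-x\cdot y,\qquad \delta(x,y)=2r(x)r(y)-3\pa xy,
\]
and $q(x)=\pa xx$, $\delta(x)=\delta(x,x)$. Note that $\pa\eta x=2r(x)$. The integer $\delta(x)$ is the determinant of the intersection matrix of $\eta,x$, and $\delta$ descends to a positive definite form on $A(X)/\bZ\eta$. The form $q$ is even, so $\delta(x)\equiv 2r(x)^2\pmod 6$.

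\subsection{Ulrich bundles and deformations}

The \emph{class} of an Ulrich bundle $U$ of rank $r$ is $\gamma=c_2(F)$, where $F=U(-1)$. The Hilbert polynomial of $U$ gives
\begin{equation}\label{chern}
r(\gamma)=r,\qquad \ch(F)=r-\gamma+\tfrac r4[\mathrm{pt}],\qquad c_4(F)=\tfrac16\big(\delta(\gamma)+r^2-9r\big),
\end{equation}
and $\delta(\gamma)$ is the discriminant of $U$. In particular $r\ge2$. For two sheaves with Chern characters of this shape, Riemann--Roch gives
\begin{equation}\label{chi}
\chi(F,F')=-\pa\gamma{\gamma'}.
\end{equation}
The bundle $U^\vee(2)$ is Ulrich, with the same class as $U$. Together with $0$, Ulrich bundles form an abelian category of finite length, closed under extensions, whose irreducible objects are the stable ones, see \cite[Theorem 2.9]{CH}. Those of rank $2$ or $3$ are therefore stable. By \cite[Theorems 1 and 2]{FK}, every cubic fourfold has a stable Ulrich bundle of class $2\eta$, and a general one has a stable Ulrich bundle of class $j\eta$ for each $j\ge2$.

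The Kuznetsov component $\Ku(X)$ consists of the complexes $F$ with $H^*(F(-t))=0$ for $t=0,1,2$. Its Serre functor is the shift by $2$ \cite{KM}. So a simple Ulrich bundle $U$ of class $\gamma$ has
\begin{equation}\label{dimension}
\dim\Ext^1(U,U)=q(\gamma)+2,
\end{equation}
and the classes of two non-isomorphic stable Ulrich bundles satisfy $\pa\gamma{\gamma'}\ge0$.

Let $F$ be a simple sheaf in $\Ku(X)$. We use the following facts, for which see \cite{KM}, \cite{BF}, \cite[\S31]{BLMNPS} and \cite[\S4]{CFG}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The deformation space of $F$ is smooth. The form $(\xi,\xi')\mapsto\operatorname{Tr}(\xi\circ\xi'\circ\operatorname{At}(F))\in H^3(\Omega_X)$ on $\Ext^1(F,F)$ is non-degenerate.
\item\label{D2} The sheaf $F$ extends over the germ of the locus of deformations of $X$ along which $\ch_2(F)$ remains a Hodge class.
\end{enumerate}

\begin{lemma}\label{petri}
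Let $E\in\Ku(X)$ be a simple sheaf with $\chi(E,\cO_X)=0$ and $\Ext^i(E,\cO_X)=0$ for $i\ge2$. If $(X',E')$ is a small deformation of $(X,E)$ with $\Hom(E',\cO_{X'})=0$, then $E'(1)$ is Ulrich. Such a deformation exists with $X'=X$ if composition with some $\xi\in\Ext^1(E,E)$ is an injective map $\Hom(E,\cO_X)\to\Ext^1(E,\cO_X)$.
\end{lemma}

\begin{proof}
By semicontinuity, $E'\in\Ku(X')$ and $\Ext^*(E',\cO_{X'})=0$. By Serre duality the latter means $H^*(E'(-3))=0$. For the second statement, use \ref{D1} to deform $E$ over a disc with tangent vector $\xi$. No non-zero map $E\to\cO_X$ extends to first order, so the general member has no non-zero map to $\cO_X$.
\end{proof}

\subsection{Reminder on periods}

By \cite{Has}, the lattice $H^4(X,\bZ)$ is isometric to $\bZ^3\oplus L$, where $\eta=(1,1,1)\in\bZ^3$ and $L$ is even unimodular of signature $(18,2)$. The divisor $\cC_d$ is irreducible for $d\ge8$, $d\equiv0,2\pmod 6$, and empty otherwise. The period map is a local isomorphism. By \cite{Laz,Loo}, its image consists of the Hodge structures having no integral Hodge class $x$ with $\delta(x)\in\{2,6\}$. The classes $x\in A(X)$ with $r(x)=1$ and $\delta(x)=8$ are exactly the classes of planes \cite{Voi}.

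The next lemma is a standard consequence, compare \cite{YY}.

\begin{lemma}\label{periods}
Let $(\Lambda,\pa{\,}{\,})$ be an even lattice of rank at most $10$ containing a vector of positive square, and let $r\colon\Lambda\to\bZ$ be linear. Assume that $\delta(x)=2r(x)^2-3\pa xx$ is at least $8$ for all $x\ne0$. Then there is a cubic fourfold $X$ with $A(X)=\bZ\eta\oplus\Lambda$, compatibly with $r$ and $\pa{\,}{\,}$.
\end{lemma}

\begin{proof}
The form $\pa{\,}{\,}$ is negative definite on $\ker r$, so it is hyperbolic. By \cite[Theorem 1.12.4]{Nik} there is a primitive embedding $\iota\colon\Lambda(-1)\to L$. The map $x\mapsto((r(x),0,0),\iota(x))$ identifies $\bZ\eta\oplus\Lambda$ with a primitive positive definite sublattice of $\bZ^3\oplus L$, and induces the given $r$ and $\pa{\,}{\,}$. A very general period orthogonal to this sublattice is the period of the required cubic.
\end{proof}

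\section{Ulrich bundles of low rank and planes}\label{s:low}

We need existence criteria which hold on a given cubic $X$, however special.

\subsection{Rank two}

We call $\sigma\in A(X)$ a \emph{Pfaffian class} if $r(\sigma)=2$ and $q(\sigma)=-2$. Auel \cite{Aue} proved that a cubic of $\cC_{14}$ is Pfaffian or contains two disjoint planes. The following version keeps track of the class.

\begin{proposition}\label{rank2}
A Pfaffian class $\sigma$ such that $\pa\sigma\Pi\ge0$ for all planes $\Pi\subset X$ is the class of an Ulrich bundle.
\end{proposition}

\begin{proof}
A very general deformation of $X$ on which $\sigma$ stays algebraic is Pfaffian \cite{Bea}, and $\sigma$ is its only Pfaffian class. By properness of relative moduli spaces of sheaves, $X$ carries a semistable sheaf $F$ with $\ch(F)=2-\sigma+\frac12[\mathrm{pt}]$. Put $R=F^{\vee\vee}$. Then $\sigma=c_2(R)+Z$, where $Z\ge0$ is the two-dimensional cycle of $R/F$.

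\emph{Step 1: $H^0(R)=0$.} A non-zero section vanishes in codimension at least $2$ by semistability, so $\sigma$ would be an effective cycle of degree $2$. An irreducible quadric has class $\eta-\Pi$ for a plane $\Pi$, and $q(\eta-\Pi)=0$. Hence $\sigma=\Pi_1+\Pi_2$ is a sum of planes. Then $q(\sigma)=-2$ gives $\pa\sigma{\Pi_1}=-1$, which is excluded.

\emph{Step 2: $H^0(R_S)=0$ for general linear sections $X\supset Y\supset S$ of dimensions $3$ and $2$.} The sheaf $R_Y$ is reflexive, and $R_S$ is locally free with $c_2(R_S)\le2$. Both are slope-semistable, because general hyperplane sections preserve semistability when the rank is less than the dimension \cite{Mar}. A non-zero section of $R_S$ thus gives
\[
0\to\cO_S\to R_S\to I_{W}\to0,\qquad \operatorname{length}(W)\le2.
\]
We claim that $G=R_S$ then has the following property:
\begin{itemize}
\item[$(*)$] $H^1(G(t))=0$ for $t\le-2$, and multiplication by some (hence by a general) linear form is injective from $H^1(G(-1))$ to $H^1(G)$.
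\end{itemize}
Indeed, $H^1(R_S(t))$ embeds in $H^1(I_W(t))$ and is dual to $H^1(R_S(-1-t))$. So it vanishes for $t\ne-1,0$, and for all $t$ unless $W$ has length $2$. In that case, the products of a non-zero element of $H^1(I_W(-1))=H^0(\cO_W(-1))$ with all linear forms fill a non-zero ideal of $H^0(\cO_W)$. One of them is therefore non-zero in $H^1(I_W)=H^0(\cO_W)/\bC$. Since $h^1(R_S(-1))=h^1(R_S)\le1$, the claim follows.

As $R_Y$ is reflexive, $H^1(R_Y(t))=0$ for $t\ll0$. The restriction sequence extends this vanishing to $t\le-2$ and embeds $H^1(R_Y(-1))$ in $H^1(R_S(-1))$. So $R_Y$ satisfies $(*)$, and in the same way so does $R$. The equations of $S$ in $Y$ and of $Y$ in $X$ are general, so the section of $R_S$ lifts to $R_Y$ and then to $R$. This contradicts Step 1.

\emph{Step 3: $F(1)$ is Ulrich.} By Step 2 and duality, $2-c_2(R_S)=\chi(R_S)=-h^1(R_S)$. Hence $c_2(R_S)=2$, $Z=0$ and $F_S=R_S$. Moreover $H^*(F_S)=0$, and dually $H^*(F_S(-1))=0$. So $F_S(1)$ is Ulrich.

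Now let $G$ be $F_Y$ or $F$, on a variety of dimension $n=3$ or $4$, and assume that $G(1)$ restricts to an Ulrich bundle on the hyperplane section. That bundle has no intermediate cohomology. The restriction sequences and Serre vanishing give $H^i(G(t))=0$ for $i\ge2$, $t\ge1-n$, and $H^0(G(t))=0$ for $t\le0$. Since $\chi(G(t))=0$ for $1-n\le t\le0$, the sheaf $G(1)$ is Ulrich. Apply this twice.
\end{proof}

\subsection{Rank three}

Let $\Pi\subset X$ be a plane, with ideal sheaf $I$, and consider the triangle
\[
I\longrightarrow\cO_X\xrightarrow{\ \rho\ }\cO_\Pi\xrightarrow{\ \partial\ }I[1].
\]
The sheaf $I$ is simple, lies in $\Ku(X)$, and has $\ch(I)=1-\Pi+\frac14[\mathrm{pt}]$. The normal bundle of $\Pi$ has trivial determinant, so $\sExt^1(I,G)\simeq G|_\Pi$ functorially in the coherent sheaf $G$. The space $\Ext^i(I,\cO_X)$ is one-dimensional for $i=0,1$ and zero otherwise.

Let $F(1)$ be an Ulrich bundle of class $\gamma$. Since $F$ and $F^\vee$ are acyclic, $\Hom(F,I)=\Hom(I,F)=0$. By Serre duality in $\Ku(X)$ and \eqref{chi}, we get
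\begin{equation}\label{plane}
\begin{gathered}
\Ext^1(F,I)=H^0(F^\vee|_\Pi),\qquad \Ext^1(I,F)=H^0(F|_\Pi),\\
h^0(F^\vee|_\Pi)=h^0(F|_\Pi)=\pa\gamma\Pi,\qquad H^1(F^\vee|_\Pi)=\Ext^2(F,I)=0.
\end{gathered}
\end{equation}
Given $\varphi\colon F\to\cO_\Pi^{\oplus k}$, let $E_\varphi$ be the kernel of $(\varphi,-\rho)\colon F\oplus\cO_X^{\oplus k}\to\cO_\Pi^{\oplus k}$. It lies in $\Ku(X)$, being the extension
\begin{equation}\label{Ephi}
0\to I^{\oplus k}\to E_\varphi\to F\to0
\end{equation}
of class $\partial\varphi$. We have $\Ext^*(E_\varphi,\cO_X)=\Ext^*(I,\cO_X)^{\oplus k}$, and the components of the projection $\pi\colon E_\varphi\to\cO_X^{\oplus k}$ form a basis of $\Hom(E_\varphi,\cO_X)$. If $F$ is simple and the components of $\varphi$ are linearly independent, then $E_\varphi$ is simple, and Lemma \ref{petri} applies to it.

\begin{proposition}\label{rank3}
Let $F(1)$ be an Ulrich bundle of rank $2$ and class $\sigma$, and let $\Pi$ be a plane with $\pa\sigma\Pi=2$. Then $F|_\Pi$ is trivial, and $\Pi+\sigma$ is the class of an Ulrich bundle on $X$.
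\end{proposition}

\begin{proof}
The bundle $F|_\Pi$ has $c_1=c_2=0$, and $V=H^0(F|_\Pi)$ has dimension $2$. So $F|_\Pi(-1)$ has no sections, a non-zero element of $V$ vanishes nowhere, and $F|_\Pi=V\otimes\cO_\Pi$.

For $v\in V$, let $\psi_v\in\Ext^1(I,F)$ be the corresponding class. For a suitable generator $\varepsilon$ of $\Ext^2(\cO_\Pi,\cO_X)$ we have $\psi_v\partial=(\varepsilon\otimes1_F)\circ v$, where $v$ is viewed as a map $\cO_\Pi\to F|_\Pi$. Hence the linear map
\[
V\otimes V^\vee\to\Ext^2(F,F)\simeq\bC,\qquad v\otimes\varphi\mapsto\psi_v\partial\varphi,
\]
sends the identity of $V$ to $(\varepsilon\rho)\otimes1_F$. This is zero because $H^2(\cO_X)=0$. So the map has the form $\varphi(Bv)$ for a traceless endomorphism $B$ of $V$. As $B$ is either zero or non-scalar, we can choose $v$ and $\varphi$ with
\[
\varphi(v)=1,\qquad \psi_v\circ\partial\varphi=0.
\]
The objects $F$ and $I$ of $\Ku(X)$ are simple, so the symmetry of the Serre pairing gives $\partial\varphi\circ\psi_v=0$ as well. Thus $\varphi\psi_v=\rho b$ for some $b\in\Ext^1(I,\cO_X)$. We have $b\ne0$, since $\varphi\psi_v$ has image $\varphi(v)=1$ in $H^0(\sExt^1(I,\cO_\Pi))$.

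Put $E=E_\varphi$. Since $\psi_v\partial\varphi=0$, the class $\psi_v$ extends to $\xi_1\in\Ext^1(E,F)$. Also, $b$ extends to $\xi_2\in\Ext^1(E,\cO_X)$. The class $\varphi\xi_1-\rho\xi_2$ restricts to zero on $I$, hence vanishes, as $\Ext^1(F,\cO_\Pi)=0$. By the definition of $E$ as a kernel, $(\xi_1,\xi_2)$ comes from some $\xi\in\Ext^1(E,E)$. Then $\pi\xi=\xi_2\ne0$, and Lemma \ref{petri} concludes.
\end{proof}

\subsection{Rank five and modifications along a plane}

This subsection serves for the rigid bundles of odd rank. The next bundle was found by Manivel \cite[\S2.3]{Man}.

\begin{lemma}\label{rank5}
Let $U$ be an Ulrich bundle of rank $2$ and class $\sigma$. There is a stable Ulrich bundle $F_5(1)$ of rank $5$ and class $3\eta-2\sigma$. If $\Pi$ is a plane with $\pa\sigma\Pi=2$, then $\cO_\Pi^{\oplus2}$ is a direct summand of $F_5|_\Pi$.
\end{lemma}

\begin{proof}
By \cite{Bea}, $U$ is the cokernel of a skew-symmetric map $M\colon W^\vee\otimes\cO_{\bP^5}(-1)\to W\otimes\cO_{\bP^5}$ with $\dim W=6$. On $X$ we get exact sequences
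\[
0\to U^\vee(-1)\to W^\vee\otimes\cO_X(-1)\to N\to0,\qquad 0\to N\to W\otimes\cO_X\to U\to0.
\]
The section $M$ of $(\wedge^2N)(1)$ is nowhere degenerate, so it splits this bundle as $\cO_X\oplus F_5$. The wedge product with $M$ is a $15\times15$ matrix of linear forms $\wedge^2W\otimes\cO_{\bP^5}(-1)\to\wedge^4W\otimes\cO_{\bP^5}$. It is invertible off $X$. On $X$ it has corank $5$ and cokernel $(\wedge^2N/\cO_X(-1))\otimes\wedge^2U=F_5(1)$. Its determinant vanishes to order exactly $5$ along $X$, so $F_5(1)$ is also its cokernel on $\bP^5$, and is Ulrich. Modulo multiples of $\eta$ we have $\ch_2(F_5)\equiv2\ch_2(N)\equiv2\sigma$, which gives the class.

If $F_5(1)$ were not stable, its class would be $\sigma'+w$ with $r(\sigma')=2$, $r(w)=3$. By \eqref{chern}, $q(\sigma')=-2$ and $q(w)=0$. From $q(3\eta-2\sigma)=-2$ we would get $\pa{\sigma'}w=0$, hence $\pa\sigma{\sigma'}=7$ and $\delta(\sigma+\sigma')=2$. This is impossible.

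Finally, if $\pa\sigma\Pi=2$, then $U|_\Pi=\cO_\Pi(1)^{\oplus2}$. The first sequence gives $H^0(N|_\Pi)=0$, and the second then gives $N|_\Pi=\Omega_\Pi(1)^{\oplus2}$. Thus $(\wedge^2N)(1)|_\Pi$ has a summand $\cO_\Pi^{\oplus3}$.
\end{proof}

Suppose that the sheaf $E_\varphi$ of \eqref{Ephi} is simple and that $\eta,\gamma,\Pi$ are linearly independent. The pairing $H^1(T_X)\otimes H^{2,2}_{\rm prim}(X)\to H^{1,3}(X)$ is perfect. So there is a deformation $\cX$ of $X$ over a disc, with coordinate $t$, along which $\gamma+k\Pi$ remains Hodge, while $\Pi$ does not remain Hodge to first order. In particular $I$ does not extend to first order \cite{BF}. By \ref{D2}, $E_\varphi$ extends to a flat family $\cE$ on $\cX$.

As in Langton's method, we consider the modification $\cE'=\ker(\cE\to F)$. It is flat and agrees with $\cE$ for $t\ne0$. Since $t\cE/t\cE'\simeq F$ and $\cE'/t\cE=I^{\oplus k}$, its central fibre is an extension
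\begin{equation}\label{reverse}
0\to F\to\cE'_0\to I^{\oplus k}\to0.
\end{equation}
Let $v_1,\dots,v_k\in H^0(F|_\Pi)$ be the components of its class.

\begin{lemma}\label{independent}
The sections $v_1,\dots,v_k$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise, after a change of basis, the first summand of $I^{\oplus k}$ lifts to $\cE'_0$. The preimage of this lift in $\cE'/t^2\cE$ is an extension of $I$ by $t\cE'/t^2\cE\simeq I^{\oplus k}$, on which $t$ induces the inclusion of the first summand. Dividing by the other summands gives a flat first-order extension of $I$ along $\cX$, a contradiction.
\end{proof}

\begin{proposition}\label{reflection}
Let $F(1)$ be a simple Ulrich bundle of class $\gamma$, and let $\Pi$ be a plane with $k=\pa\gamma\Pi>0$. Assume that $\eta,\gamma,\Pi$ are linearly independent and that $\cO_\Pi^{\oplus k}$ is a direct summand of $F|_\Pi$. Then some small deformation of $X$ carries a simple Ulrich bundle of class $\gamma+k\Pi$.
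\end{proposition}

\begin{proof}
Let $\varphi$ be the projection to the summand. Then $E_\varphi$ is simple, and $\varphi$ identifies $H^0(F|_\Pi)$ with $\bC^k$ by \eqref{plane}. Take $\cX$ and $\cE$ as above. By Lemma \ref{petri}, it suffices to show that the general fibre of $\cE$ has no non-zero map to the structure sheaf.

If it has one, we get a map $\cE\to\cO_\cX$ whose central fibre is $c\pi$ for a non-zero linear form $c$ on $\bC^k$. This map sends $\cE'$ into the ideal $J$ of $\Pi$ in $\cX$. It therefore induces a morphism from \eqref{reverse} to the extension
\[
0\to t\cO_\cX/tJ\simeq\cO_\Pi\to J/tJ\to I\to0,
\]
which equals $c\varphi$ on $F$. The last extension is locally split, as one sees in local coordinates where $J=(x,y,t)$. So the push-out of \eqref{reverse} by $c\varphi$ is locally split, that is, $c\varphi(v_j)=0$ for all $j$. This contradicts Lemma \ref{independent}.
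\end{proof}

\section{Extensions of Ulrich bundles on special cubic fourfolds}\label{s:extensions}

\subsection{Simple extensions}

\begin{definition}
Let $w$ be the class of a stable Ulrich bundle on $X$. A \emph{step} replaces a class $\gamma$ by $\gamma+ts$, where $s\ne w$ is the class of a stable Ulrich bundle and $1\le t\le\pa\gamma s$. A class is \emph{reachable} from $w$ if it is obtained from $w$ by finitely many steps.
\end{definition}

\begin{lemma}\label{steps}
Let $W$ be a stable Ulrich bundle of class $w$. Every class reachable from $w$ is the class of a simple Ulrich bundle containing $W$.
\end{lemma}

\begin{proof}
We construct Ulrich bundles $U\supset W$ such that $W$ is the only stable Ulrich subsheaf of $U$ and is not a Jordan--H\"older factor of $U/W$. Such a bundle is simple. Indeed, an endomorphism preserves $W$, and after subtracting a scalar it vanishes on $W$. Its image is then a quotient of $U/W$, so it cannot contain $W$ and must be zero.

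Start with $U=W$. Let $U$ have class $\gamma$, and let $S$ be a stable Ulrich bundle of class $s\ne w$. By \eqref{chi}, $\dim\Ext^1(S,U)\ge\pa\gamma s\ge t$. Take an extension $0\to U\to U'\to S^{\oplus t}\to0$ given by $t$ independent classes. A stable Ulrich subsheaf of $U'$ not contained in $U$ would split a non-trivial combination of these classes. So $U'$ has the same two properties as $U$.
\end{proof}

\begin{lemma}\label{addeta}
Let $\gamma$ be reachable from $w$, the first step being $w\mapsto w+ts$. Assume that $s+\eta=s^++w^+$, where $s^+,w^+\ne w$ are classes of stable Ulrich bundles and $\pa{s^+}{w^+}>0$. Then $\gamma+\eta$ is reachable from $w$.
\end{lemma}

\begin{proof}
The integers $\pa w{s^+}$ and $\pa w{w^+}$ are non-negative and have positive sum. Adding $s^+$ and $w^+$ in a suitable order, we reach $w+s+\eta$. As $\pa{w+s+\eta}s=\pa ws+2$, we can then reach $w+ts+\eta$. The remaining steps are still allowed, because $\eta$ pairs positively with the class of any Ulrich bundle.
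\end{proof}

\subsection{Three lattices}\label{s:lattices}

We now define three types of lattices to which Lemma \ref{periods} applies. The letters $\Pi,\Pi'$ denote vectors with $r=1$, $q=-2$, and the letters $\sigma,\tau$ denote vectors with $r=2$, $q=-2$. In all three cases $\pa\sigma\Pi=2$.

A \emph{system of $n$ fibres} is a lattice with basis $f,s_1,\dots,s_n$, where
\[
r(f)=4,\quad r(s_i)=2,\quad q(f)=\pa f{s_i}=0,\quad q(s_i)=-2,\quad \pa{s_i}{s_j}=0\ \ (i\ne j).
\]
Its \emph{components} are the Pfaffian classes $s_i$ and $s_i'=f-s_i$, which satisfy $\pa{s_i}{s_i'}=2$. The vectors $u=f/2$ and $e_i=s_i-u$ are orthogonal for $\delta$, with $\delta(u)=8$ and $\delta(e_i)=6$. The lattice consists of the vectors
\begin{equation}\label{parity}
gu+\sum x_ie_i,\qquad g,x_i\in\bZ,\qquad g\equiv\sum x_i\pmod2.
\end{equation}

Norms and projections in this subsection refer to $\delta$. The \emph{height} of a basis vector is the norm of its component orthogonal to the preceding basis vectors. If the last non-zero coordinate of $x$ is $y$, then $\delta(x)$ is at least $y^2$ times the corresponding height.

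\medskip

The first lattice depends on $c\in\{1,\dots,5\}$ and on a component $s$ of a system of three fibres. It has basis $\Pi,f,s_1,s_2,s_3,\beta,\sigma$, with
\begin{gather*}
\pa\Pi{s_i}=\pa\Pi{s_i'}=1,\qquad \pa\sigma{s_i}=c-1,\qquad\pa\sigma{s_i'}=c,\\
r(\beta)=0,\qquad q(\beta)=-6,\qquad\pa\beta\Pi=2,\qquad\pa\beta f=4,\qquad\pa\beta s=3.
\end{gather*}
We set $\pa\beta{s_j}=2$ for the two indices $j$ with $s\notin\{s_j,s_j'\}$. The integer $\pa\sigma\beta$ is chosen in the proof below.

\begin{lemma}\label{first}
This lattice is realised by a cubic fourfold whose only plane is $\Pi$. The six components, as well as $\sigma$, $\Pi+\sigma$, $s^+=s+\beta$ and $w^+=\eta-\beta$, are classes of stable Ulrich bundles, and $\pa{s^+}{w^+}=7$.
\end{lemma}

\begin{proof}
We have $q(\Pi+f)>0$. We show that $\pm\Pi$ are the only non-zero vectors with $\delta\le8$. On the span of $\Pi$ and the fibres, this follows from \eqref{parity} and
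\[
\delta\Big(p\Pi+gu+\sum x_ie_i\Big)=8p^2+2pg+8g^2+6\sum x_i^2.
\]
The projection of $\beta$ to this span is $-\frac23(\Pi+u)-\frac12(s-u)$. Its orthogonal component $\beta^\perp$ thus has norm $18-8-\frac32=\frac{17}2>8$.

Next, $\delta(\sigma,\Pi)=-2$, $\delta(\sigma,u)=\frac{19}{2}-3c$ and $\delta(\sigma,e_i)=\frac32$. For $c=1,\dots,5$, the projection of $\sigma$ to the plane spanned by $\Pi$ and $u$ has norm
\[
\tfrac{44}7,\quad\tfrac{16}7,\quad\tfrac47,\quad\tfrac87,\quad4.
\]
Its projection to the span of the $e_i$ has norm $\frac98$. Since $\delta(\sigma,\beta)=-3\pa\sigma\beta$, we can choose $\pa\sigma\beta$ so that $|\delta(\sigma,\beta^\perp)|\le\frac32$. The projection of $\sigma$ to $\beta^\perp$ then has norm at most $\frac9{34}$. For $c\ge2$, the height of $\sigma$ is at least $14-4-\frac98-\frac9{34}>8$, as required.

For $c=1$ the height is greater than $6$. It remains to check that the projection of $\sigma+z\beta+p\Pi+gu+\sum x_ie_i$ to the span of the first six basis vectors has norm greater than $2$. If $z\ne0$, the direction $\beta^\perp$ contributes at least $\frac{17}2(\frac{14}{17})^2$. If $z=0$ and $x_i\ne0$, the direction $e_i$ contributes $6(x_i+\frac14)^2\ge\frac{27}8$. Otherwise $g$ is even, and the plane spanned by $\Pi,u$ contributes at least $\frac{63}8(g+\frac67)^2>5$.

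Lemma \ref{periods} now gives the cubic. The components pair to $1$ with $\Pi$, and the Pfaffian classes $\sigma$, $s^+$, $w^+-\Pi$ pair with $\Pi$ to $2$, $3$, $2$. We conclude by Propositions \ref{rank2} and \ref{rank3}.
\end{proof}

The second lattice takes care of five pairs of small discriminant.

\begin{lemma}\label{second}
Let $(r,\delta)$ be one of $(4,8)$, $(5,8)$, $(5,14)$, $(6,12)$, $(6,18)$. There are a cubic $X$ and a class $\gamma$ with these invariants, primitive in $A(X)/\bZ\eta$, such that $\gamma$ and $\gamma+\eta$ are each reachable from a class of rank $2$ or $3$.
\end{lemma}

\begin{proof}
Consider the lattice with basis $\Pi,\Pi',\sigma,\tau$ on which $q$ and $\delta$ have matrices
\[
\begin{pmatrix}-2&1&2&0\\1&-2&3&2\\2&3&-2&1\\0&2&1&-2\end{pmatrix},\qquad
\begin{pmatrix}8&-1&-2&4\\-1&8&-5&-2\\-2&-5&14&5\\4&-2&5&14\end{pmatrix}.
\]
Here $q(\Pi'+\sigma)>0$, and $\sigma$ and $\tau$ have heights $10$ and $\frac{129}{14}$. So we obtain a cubic whose only planes are $\Pi$ and $\Pi'$. Put
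\[
\tau'=\eta+\Pi-\tau,\qquad\nu=2\eta-\Pi-\Pi'-\sigma,\qquad w=\Pi+\sigma,\qquad w'=\eta+\tau-\sigma.
\]
The classes $\sigma,\tau,\tau',\nu,w'-\Pi$ are Pfaffian. They pair to $2,0,0,3,2$ with $\Pi$, and to $3,2,1,2,0$ with $\Pi'$. By Propositions \ref{rank2} and \ref{rank3}, $\sigma,\tau,\tau',\nu,w,w'$ are classes of stable Ulrich bundles. We use the following sums.
\[
\begin{array}{c|c|c|c}
(r,\delta)&\gamma\bmod\eta&\gamma&\gamma+\eta\\\hline
(4,8)&\Pi&\tau+\tau'&\sigma+w'+\tau'\\
(5,8)&-\Pi'&w+\nu&\sigma+\nu+\tau+\tau'\\
(5,14)&\tau&\sigma+w'&\tau+2\eta\\
(6,12)&-\Pi'-\sigma&\nu+\tau+\tau'&\nu+\sigma+w'+\tau'\\
(6,18)&\Pi+\sigma&\sigma+\tau+\tau'&w+2\eta
\end{array}
\]
In the last two columns, the terms of each sum are distinct classes of stable Ulrich bundles, so they pair non-negatively. Consecutive terms pair positively. This is clear for $2\eta$, and otherwise follows from
\[
\pa\sigma\tau=1,\quad\pa\sigma\nu=\pa\nu\tau=\pa{w'}{\tau'}=5,\quad\pa\tau{\tau'}=6,\quad\pa\sigma{w'}=7,\quad\pa w\nu=8.
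\]
Each sum is therefore reachable from its first term.
\end{proof}

The third lattice contains a system of four fibres. It has basis $\Pi,f,s_1,\dots,s_4,\sigma$, and each component pairs to $0$ with $\Pi$ and to $5$ with $\sigma$.

\begin{lemma}\label{third}
This lattice is realised by a cubic fourfold on which $\sigma$ and the eight components are classes of Ulrich bundles.
\end{lemma}

\begin{proof}
We have $q(\sigma+f)>0$ and
\[
\delta\Big(y\sigma+p\Pi+gu+\sum x_ie_i\Big)=8\Big(g+\frac p2-\frac{7y}8\Big)^2+6\Big(p+\frac y4\Big)^2+6\sum x_i^2+\frac{15}2y^2.
\]
Suppose that this is at most $8$. If $y=\pm1$, then $p=0$ and all $x_i=0$. So $g$ is even and the first term exceeds $6$, which is impossible. Hence $y=0$, and \eqref{parity} leaves only $0$ and $\pm\Pi$. Apply Lemma \ref{periods} and Proposition \ref{rank2}.
\end{proof}

\subsection{Sums of three squares}

We return to the cubics of Lemma \ref{first}. Put either $w=\sigma$ and $b=c$, or $w=\Pi+\sigma$ and $b=c+1$. In both cases
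\[
\pa w{s_i}=b-1,\qquad\pa w{s_i'}=b,\qquad\ell:=\pa wf=2b-1.
\]

\begin{lemma}\label{gauss}
Let $n\ge1$ and let $D$ be an even integer. Assume that
\begin{equation}\label{window}
6\lfloor b^2/4\rfloor-2\ell<D\le\ell n,
\end{equation}
or that $b=2$ and $D=0$. Then, by steps involving only the six components, one can reach from $w$ a class $\gamma$ with $r(\gamma)=r(w)+2n$ and $q(\gamma)=q(w)+D$.
\end{lemma}

\begin{proof}
The numbers $2x^2+x$ with $x\in\bZ$ are the triangular numbers. By Gauss's theorem we can write
\begin{equation}\label{triangular}
\ell n-D=\sum_{i=1}^3(2x_i^2+x_i).
\end{equation}
Reducing modulo $2$ shows that $n=\sum x_i+2k$ for an integer $k$. The class $\gamma=w+\sum x_is_i+kf$ has $r(\gamma)=r(w)+2n$ and
\[
q(\gamma)-q(w)=(\ell-1)\sum x_i-2\sum x_i^2+2\ell k=D.
\]
We must show that it is reachable.

Suppose that $\pa\gamma s=-t<0$ for a component $s$. The reflected class $\gamma-ts$ has the same value of $q$ and pairs to $t$ with $s$, so $\gamma$ is obtained from it by one step. Put $y_i=\pa\gamma{s_i}=b-1-2x_i$. The reflections in $s_i$ and $s_i'$ replace $y_i$ by $-y_i$ and $2\ell-y_i$, and fix the other $y_j$. After finitely many of them we obtain a class $\gamma_0$ with $0\le y_i\le\ell$ for all $i$, and it suffices to reach $\gamma_0$. These inequalities allow us to write
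\[
\gamma_0=w+k_0f+\sum z_i\tilde s_i,\qquad\tilde s_i\in\{s_i,s_i'\},\qquad0\le2z_i\le\pa w{\tilde s_i}.
\]
Then
\[
D=2\ell k_0+2\sum z_i\big(\pa w{\tilde s_i}-z_i\big)\le2\ell k_0+6\lfloor b^2/4\rfloor,
\]
so \eqref{window} gives $k_0\ge0$. We pass from $w+jf$ to $w+(j+1)f$ by adding first $s_1'$ and then $s_1$. Once $w+k_0f$ is reached, we can add the classes $z_i\tilde s_i$.

If $b=2$ and $D=0$, equation \eqref{triangular} reads $24n+3=\sum(4x_i+1)^2$. Every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares with no common factor, again by Gauss. Choose such a solution. Its three squares add up to $0$ modulo $3$, so none of them is divisible by $3$. Thus each $y_i=1-2x_i$ is prime to $6$, a property preserved by the reflections. For $\gamma_0$ this forces $y_i=1$, hence $z_i=0$ and $k_0=0$. So $\gamma_0=w$.
\end{proof}

\begin{proposition}\label{existence}
Let $(r,\delta)$ be as in Theorem \ref{main} i). Some cubic $X$ carries a simple Ulrich bundle with invariants $(r,\delta)$ whose class is primitive in $A(X)/\bZ\eta$.
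\end{proposition}

\begin{proof}
The classes $\sigma$ and $\Pi+\sigma$ settle the cases $r=2,3$. Let $\Sigma$ be the set of the remaining pairs, and call $(r,\delta)\in\Sigma$ \emph{minimal} if $(r-3,\delta)\notin\Sigma$. Adding $\eta$ increases $r$ by $3$ and preserves $\delta$, and adding $2\eta$ is an allowed step when we start from rank $2$ or $3$. So it suffices to prove the conclusion of Lemma \ref{second} for every minimal pair. We may exclude the five pairs treated there.

Take $w=\sigma$ if $r$ is even and $w=\Pi+\sigma$ if $r$ is odd, so that $q(w)$ is $-2$ or $0$ respectively. Write
\[
r=r(w)+2n,\qquad q:=\frac{2r^2-\delta}3=q(w)+D.
\]
Then $n\ge1$, and $D$ is even and non-negative. We claim that $D\le8n+2$. If $r\ge7$, the value of $q$ for the pair $(r-3,\delta)$ is $q-4r+6$. By minimality it is at most $-2$ when $r$ is even and at most $-4$ when $r$ is odd, which is the claim. For $r=4,5,6$ we have $\delta\ge14,20,24$, so $D\le8,10,18$.

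We are free to choose $b\in\{1,\dots,5\}$ if $r$ is even and $b\in\{2,\dots,6\}$ if $r$ is odd. We obtain a reachable class $\gamma$ with invariants $(r,\delta)$ as follows.
\begin{itemize}
\item If $D=0$, apply Lemma \ref{gauss} with $b=1$ for $r$ even and $b=2$ for $r$ odd.
\item If $n=1$ and $D>0$, take $b=1+D/2$ and $\gamma=w+s_1'$.
\item If $n=2$ and $D=16$ or $18$, take $b=5$ and $\gamma=w+s_1'+s_2'$ or $\gamma=w+f$ respectively.
\item In all other cases $D$ lies in one of the intervals
\[
(0,3n],\qquad(2,5n],\qquad(10,7n],\qquad(18,9n].
\]
These are the ranges \eqref{window} for $b=2,3,4,5$, so Lemma \ref{gauss} applies.
\end{itemize}
The coefficient of $\sigma$ in $\gamma$ is $1$, so $\gamma$ is primitive modulo $\eta$. The sequence of steps does not involve $\beta$. We may therefore take the component $s$ in Lemma \ref{first} to be the one used in the first step. Then $\gamma+\eta$ is reachable by Lemma \ref{addeta}.
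\end{proof}

\section{Ulrich bundles along Hassett divisors}\label{s:hassett}

\subsection{Stability and a parity obstruction}

\begin{proposition}\label{stable}
Let $U$ be an Ulrich bundle of class $\gamma$, and assume that $\eta,\gamma$ is a basis of $A(X)$.
\begin{enumerate}[label=\roman*)]
\item If $U$ is simple, then its general deformation on $X$ is stable.
\item If $q(\gamma)=-2$, then $U$ has even rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\gamma=\gamma'+\gamma''$ is a sum of classes of Ulrich bundles. Modulo $\eta$ we have $\gamma'\equiv j\gamma$ and $\gamma''\equiv(1-j)\gamma$ with $j\in\bZ$, so $\delta(\gamma',\gamma'')\le0$. Hence $3\pa{\gamma'}{\gamma''}\ge2r(\gamma')r(\gamma'')\ge8$. Consequently, if an Ulrich bundle of class $\gamma$ has Jordan--H\"older factors $U_1,\dots,U_N$ of classes $\gamma_1,\dots,\gamma_N$, with $N\ge2$, then
\begin{equation}\label{JH}
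q(\gamma)=\sum_j\big(q(\gamma_j)+\pa{\gamma_j}{\gamma-\gamma_j}\big)\ge\sum_j\big(q(\gamma_j)+3\big)>\sum_j\dim\Ext^1(U_j,U_j).
\end{equation}

i) Assume that the general deformation is not stable. After a dominant \'etale base change, the Jordan--H\"older filtration exists in family over the smooth deformation space. At a point $U'$ of this family, the Kodaira--Spencer maps of the factors give a linear map
\[
\Ext^1(U',U')\to\bigoplus_j\Ext^1(U_j,U_j).
\]
The Kodaira--Spencer classes and the Atiyah class of $U'$ are represented by cocycles preserving the filtration. By additivity of the trace, the form of \ref{D1} on the left is the pull-back of the sum of the forms on the right. Since it is non-degenerate, the map is injective. This contradicts \eqref{dimension} and \eqref{JH}.

ii) Put $F=U(-1)$. By \eqref{JH}, both $F$ and $F^\vee$ are stable. Since $\chi(F,F^\vee)=2$, Serre duality in $\Ku(X)$ gives a non-zero map between them in one direction, so $F\simeq F^\vee$. This isomorphism is symmetric or skew-symmetric, because $F$ is simple.

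If the rank is odd, it is symmetric. The structure group of $F$ then reduces topologically to the real orthogonal group, so $F\simeq F_{\mathbb R}\otimes\bC$ for a real bundle $F_{\mathbb R}$. In terms of Stiefel--Whitney classes,
\[
\gamma\bmod2=w_4(F_{\mathbb R}\oplus F_{\mathbb R})=w_2(F_{\mathbb R})^2.
\]
As $H^2(X,\bZ/2)$ is generated by $h$, either $\gamma$ or $\gamma-\eta$ is divisible by $2$ in $A(X)$. This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The cubics carrying an Ulrich bundle with given invariants form a constructible set, and likewise for simple or stable bundles. So such a set contains the general point of a Hassett divisor as soon as it meets that divisor in a Zariski dense subset.

\medskip\noindent\emph{The conditions are necessary.} For a simple Ulrich bundle of class $\gamma$, the integer $q(\gamma)$ is even and at least $-2$. This gives the congruence and the upper bound in \eqref{range}. We have $\delta\ge0$ and $\delta\ne2,6$ by \S\ref{s:background}. If $r\le3$, then $c_4=0$ in \eqref{chern}, which leaves $(2,14)$ and $(3,18)$.

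\medskip\noindent\emph{The case $\delta=0$.} Here $r=3j$ with $j\ge2$, and existence is \cite[Theorem 2]{FK}.

\medskip\noindent\emph{Part i).} Take the bundle of Proposition \ref{existence}, with class $\gamma$. By \ref{D2} it extends, as a simple Ulrich bundle, along the Hodge locus of $\gamma$. As $\gamma$ is primitive modulo $\eta$, this locus is a local branch of $\cC_\delta$, and its very general point has $A(X)=\bZ\eta\oplus\bZ\gamma$. Apply Proposition \ref{stable} i).

\medskip\noindent\emph{Part ii).} Let $r\ge5$ be odd and $\delta=2r^2+6$. If $X$ is very general in $\cC_\delta$, then $A(X)$ has rank $2$ and discriminant $\delta$. The class $\gamma$ of an Ulrich bundle with invariants $(r,\delta)$ would form a basis with $\eta$ and have $q(\gamma)=-2$. Proposition \ref{stable} ii) rules this out.

For existence, take the cubic of Lemma \ref{third} and start from the class $w=3\eta-2\sigma$ of Lemma \ref{rank5}. It has $q(w)=-2$, and it pairs to $2$ with $\Pi$ and with each component. In the $i$-th fibre we can perform $j_i$ steps, adding successively
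\[
2s_i,\quad6s_i',\quad10s_i,\quad14s_i',\quad\dots
\]
In each step the coefficient equals the pairing of the current class with the added component, so $q$ is unchanged. Altogether the rank increases by $4j_i^2$. By Lagrange's theorem and Lemma \ref{steps}, for each $N\ge0$ we obtain a simple Ulrich bundle $F(1)\supset F_5(1)$ of rank $5+4N$. Its class $\gamma$ satisfies $q(\gamma)=-2$ and $\pa\gamma\Pi=2$.

The quotient $(F/F_5)(1)$ is Ulrich or zero. By the last vanishing in \eqref{plane}, the projection $F_5|_\Pi\to\cO_\Pi^{\oplus2}$ extends to $F|_\Pi$. So Proposition \ref{reflection} applies with $k=2$. It gives, on a nearby cubic, a simple Ulrich bundle of class $\gamma+2\Pi$. This class has rank $7+4N$, and again $q=-2$.

We have covered all odd $r\ge5$. Each class obtained has the form $\eta+2x$, where $\sigma$ has coefficient $-1$ in $x$. So $x$ is primitive modulo $\eta$ and $\delta(x)=\delta/4$. By \ref{D2}, the bundles extend along a branch of $\cC_{\delta/4}$. \qed

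\subsection{Proof of Corollary \ref{ranks}}

Apply Proposition \ref{existence} with $\delta=d$ and a suitable rank. Its proof gives a cubic of $\cC_d$ carrying a rank-$2$ Ulrich bundle, of class $\sigma$ say. Since $\pa{3\eta-2\sigma}\sigma=16$, the class $3\eta$ is reachable from $3\eta-2\sigma$ in one step. The corresponding bundle of rank $9$ extends to all nearby cubics by \ref{D2}. Direct sums of bundles of ranks $6$ and $9$ then settle the case $3\mid r$.

Let $3\nmid r$. The conditions are sufficient by Theorem \ref{main} i). Conversely, an Ulrich bundle of rank $r$ has a stable factor of rank $r'\le r$ prime to $3$. The discriminant of this factor has the form $j^2d$, is congruent to $2$ modulo $6$, and is at most $2r'^2+6$. So $d\equiv2\pmod6$ and $d\le2r^2+6$. Equality forces $r'=r$ and $j^2=1$, which Theorem \ref{main} ii) excludes for odd $r$. \qed

\begin{remark}
Theorem \ref{main} does not classify all Chern characters of Ulrich bundles on a given cubic. For classes which are not primitive modulo $\eta$, existence depends on more than $(r,\delta)$. For instance, if $X$ contains a plane $\Pi$, the class $\eta+2\Pi$ has invariants $(5,32)$ but pairs negatively with $\Pi$. By \eqref{plane} it is not the class of an Ulrich bundle. Also, ``general'' cannot be replaced by ``every'', since $\cC_{14}$ contains non-Pfaffian cubics, see \cite{Aue}.
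\end{remark}

\section{Instanton bundles and their acyclic extensions}\label{s:instantons}

We recall from \cite{CFG} that a bundle $K(1)$ on $X$ is an \emph{instanton} of charge $k$ if
\[
h^{i}(K(-i))=h^{i+2}(K(-i-1))=0\quad(0\le i\le2),\qquad h^1(K)=h^3(K(-3))=k.
\]
A basis $a_1,\dots,a_k$ of $H^1(K)$ defines an extension
\begin{equation}\label{acyclic}
0\to K\to E\xrightarrow{(\pi_1,\dots,\pi_k)}\cO_X^{\oplus k}\to0,
\end{equation}
and $E(1)$ is the acyclic extension of $K(1)$. By \cite[Lemma 4.6]{CFG}, $E$ lies in $\Ku(X)$, and it is simple if $K$ is simple. In particular $H^i(K)=0$ for $i\ne1$.

\begin{proof}[Proof of Theorem \ref{instanton}]
Let $K$ have rank $2$. Then $c_1(K)=0$ and $H^0(K)=0$, so $K$ is stable and $K\simeq K^\vee$. Hence the $\pi_i$ form a basis of $\Hom(E,\cO_X)$, and
\[
\Ext^i(E,\cO_X)\simeq\Ext^i(K,\cO_X)\simeq H^i(K)\qquad\text{for }i\ge1.
\]
Let $b_i\in\Ext^1(K,\cO_X)$ correspond to $a_i$. By \eqref{acyclic}, the obstruction to lifting $(b_1,\dots,b_k)$ to $\Ext^1(K,E)$ is, up to sign,
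\[
\sum a_i\cup a_i\in H^2(K\otimes K)\simeq\Ext^2(K,K).
\]
By graded commutativity of the cup product, this class lies in $H^2(\wedge^2K)=H^2(\cO_X)=0$. Moreover $\Ext^1(K,E)\simeq\Ext^1(E,E)$, since $E$ is acyclic. So there is $\xi\in\Ext^1(E,E)$ such that $\pi_i\xi$ restricts to $b_i$ for each $i$. Lemma \ref{petri} proves the first statement.

For the second, take the cubic of Lemma \ref{third}. Let $F_0(1)$ be its Ulrich bundle of class $\sigma$, and put $F=F_0^{\oplus2}$. By Proposition \ref{rank3}, $F|_\Pi$ is trivial. A basis of $\Hom(F_0,\cO_\Pi)$ defines a surjection $\varphi\colon F\to\cO_\Pi$, so $\pi\colon E_\varphi\to\cO_X$ is surjective. The sheaf $E_\varphi$ is simple, because $\Hom(I,E_\varphi)=\bC$ and $\Hom(F_0,E_\varphi)=0$. Its class $\Pi+2\sigma$ is primitive modulo $\eta$ and has invariants $(5,56)$. By \ref{D2}, $E_\varphi$ extends to a family $(E_z)$ over a branch of $\cC_{56}$.

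By Lemma \ref{independent}, the section $v_1$ of the trivial bundle $F|_\Pi$ is non-zero, so it vanishes nowhere. The extension \eqref{reverse} is therefore locally free, and so is the general $E_z$. By Theorem \ref{main} ii), the general cubic $X_z$ of the family carries no Ulrich bundle with the Chern character of $E_z(1)$. Lemma \ref{petri} and semicontinuity then give $\dim\Hom(E_z,\cO_{X_z})=1$ for all small $z$. So $\pi$ extends to a family of surjections $E_z\to\cO_{X_z}$.

For general $z$, the kernel $K$ is a bundle of rank $4$. The sheaves $K(-1)$ and $K(-2)$ are acyclic, while $H^*(K)$ and $\Ext^*(K,\cO_{X_z})$ are one-dimensional and concentrated in degree $1$. By Serre duality, $K(1)$ is an instanton of charge $1$, and $K(1)\oplus\cO_{X_z}(1)$ has invariants $(5,56)$. Such instantons thus exist over a non-empty Euclidean open subset of $\cC_{56}$, hence on its very general member.
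\end{proof}

\end{document}
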